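# A Short Proof of Niu's Conjecture for Two-Station Tandem Queues

Claude

*Autonomous unpublished manuscript*

**Abstract.** Niu (1980) conjectured that, in a two-station tandem queue with renewal arrivals and constant service time $c$ at station 1, raising $c$ never raises the stationary mean wait at station 2. Cao, Hu, and Wang (2026) proved this by perturbation analysis and a block deletion algorithm. We give a short proof by induction, in which the inductive step merges two adjacent increments of a random walk. The proof uses no derivatives, allows ties, and also gives monotonicity in the increasing convex order.

## 1. Introduction

The subject of this paper is a conjecture of Niu (1980):

> **In the tandem queue $GI/D/1\to G/1$, increasing the constant service time $c$ of the first station cannot increase the stationary mean waiting time at the second.**

Earlier work bounded this mean (Tembe and Wolff 1974, Niu 1980) or studied tandem queues in heavy and light traffic (Harrison 1978, Wolff 1982). The only proof of the conjecture that we know is due to Cao, Hu, and Wang (2026). They differentiate in $c$ and write the total waiting time as the maximum of a walk with some marked increments. A stopping rule then deletes a block of increments beside each mark. They show that the surviving increments are still independent, and they follow the maximizer through the deletion.

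We take two ideas from their paper: the marked walk, and its comparison with the walk of station 1 after increments beside the marks are discarded. What is new here is a comparison lemma for a finite change in $c$, stated for a class of walks that is closed under merging two adjacent increments. Repeated merging would produce essentially their blocks, but an induction needs only one merge. This removes the deletion algorithm, its independence argument, and the tracking of the maximizer. It also removes the assumption of unique maximizers and the appeal to results on perturbation analysis.

Section 2 sets up the model and states the theorem, and Section 3 proves it. Section 4 adds strict monotonicity in the exponential case. Section 5 concludes.

## 2. Preliminaries

Each station has one server, an unlimited buffer, and first-come, first-served service. We follow customer 0, who arrives at time 0, and number the earlier customers backward as $1,2,\ldots$. Let $A_k$ be the time between the arrivals of customers $k$ and $k-1$. Customer $k$ needs service time $c\ge0$ at station 1 and $S_k$ at station 2. The sequences $(A_k)$ and $(S_k)$ are nonnegative, independent and identically distributed (IID), and independent of each other. The stability condition is $\max\{c,\mathbb E[S_1]\}<\mathbb E[A_1]<\infty$. Write

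$$
\tau_k=A_1+\cdots+A_k,\qquad \Xi_k=S_1+\cdots+S_k,\qquad \tau_0=\Xi_0=0 .
$$

Let $W_1(c)$ and $W_2(c)$ be the waiting times of customer 0 at the two stations, and let $W(c)=W_1(c)+W_2(c)$. Suppose that customer $N$ finds the system empty. By Lindley's recursion, customer $j$ leaves station 1 at time $D_j=c+\max_{j\le k\le N}\{(k-j)c-\tau_k\}$, and customer 0 enters service at station 2 at time $\max_{0\le j\le N}\{D_j+\Xi_j\}$. Hence

$$
W_1(c)=\max_{0\le k\le N}\{kc-\tau_k\},\qquad
W(c)=\max_{0\le j\le k\le N}\{\Xi_j+(k-j)c-\tau_k\}. \tag{1}
$$

Both maxima are nondecreasing in $c$ and in $N$. As $N\to\infty$, they have finite limits by the strong law of large numbers, and these limits are the stationary waiting times (Loynes 1962). We refer to this case as $N=\infty$.

The mean of $W_1(c)$ is finite even when $N=\infty$. Indeed, $c-A_1$ is bounded above and has negative mean, so $\gamma:=\mathbb E[e^{\theta(c-A_1)}]<1$ for some $\theta>0$. Then $\mathbb E[e^{\theta W_1(c)}]\le\sum_{k\ge0}\gamma^k<\infty$.

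Our main result says that, on average, a slower first server adds no more to the total wait than it adds at station 1.

**Theorem 1.** *Let $0\le c'\le c<\mathbb E[A_1]$. For every finite $N$ and in steady state,*

$$
\mathbb E[W(c)-W(c')]\le \mathbb E[W_1(c)-W_1(c')]. \tag{2}
$$

*Consequently $\mathbb E[W_2(c)]\le\mathbb E[W_2(c')]$, with infinite values allowed. Thus Niu's conjecture holds.*

## 3. General case

The idea is to view $W(c)$ as the maximum of the walk of station 1 with some increments replaced by constants. A positive constant can be merged with its neighbor, which shortens the walk. Nonpositive constants can be handled by a direct pathwise comparison.

Fix a finite $N$. Put $\delta=c-c'$, $Y_k=c-A_k$, and $X_k=Y_1+\cdots+Y_k$, with $X_0=0$. Then

$$
W_1(c)=\max_{0\le k\le N}X_k,\qquad W_1(c')=\max_{0\le k\le N}(X_k-\delta k).
$$

A *marked sequence of length $n$* is a vector $\mathbf U=(U_0,\ldots,U_n)$ with a nonrandom set of marked positions that includes 0. The marked entries are arbitrary real constants, and the unmarked entries are IID with the law of $Y_1$. Let $H_k=U_0+\cdots+U_k$, and let $k-\ell_k$ be the last marked position at or before $k$. Define

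$$
\Delta(\mathbf U)=\max_{0\le k\le n}H_k-\max_{0\le k\le n}(H_k-\delta\ell_k)\in[0,n\delta].
$$

**Lemma 1.** *Every marked sequence of length $n\le N$ satisfies $\mathbb E[\Delta(\mathbf U)]\le\mathbb E[W_1(c)-W_1(c')]$.*

*Proof.* We use induction on $n$. For $n=0$ we have $\Delta(\mathbf U)=0$, so let $n\ge1$.

*Case 1. $U_m>0$ at some marked position $m\ge1$.* Since $H_m>H_{m-1}$ and $\ell_m=0$, the index $m-1$ attains neither maximum in $\Delta(\mathbf U)$. Condition on $U_{m-1}$, and replace the two entries $U_{m-1},U_m$ by a single marked entry equal to their sum. This gives a marked sequence of length $n-1$. Its list of pairs $(H_k,\ell_k)$ is the old list with the pair of index $m-1$ removed, so $\Delta$ is unchanged. Apply the induction hypothesis and average over $U_{m-1}$.

*Case 2. $U_m\le0$ at every marked position $m\ge1$.* We may take the unmarked entries to be $Y_1,Y_2,\ldots$, in this order. Choose $k\le n$ maximizing $H_k$, and $r\le N$ maximizing $X_r-\delta r$. Let $i\le k$ be the largest index such that at most $r$ of $U_0,\ldots,U_i$ are unmarked. Then $\ell_i\le r$. The unmarked entries among $U_{i+1},\ldots,U_k$ are $Y_{r+1},\ldots,Y_q$ for some $r\le q\le N$, where $q=r$ if there are none. The marked ones are nonpositive, so $H_k-H_i\le X_q-X_r$. Therefore

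$$
\Delta(\mathbf U)\le H_k-(H_i-\delta\ell_i)\le X_q-(X_r-\delta r)\le W_1(c)-W_1(c').
$$

Taking expectations completes the induction. ∎

*Proof of Theorem 1.*

*Step 1. Finite $N$.* Let $Z_k=\max_{0\le j\le k}(\Xi_j-jc)$. Mark position 0 and every $k\ge1$ with $Z_k>Z_{k-1}$. Set $U_0=0$ and $U_k=Y_k+Z_k-Z_{k-1}$ for $1\le k\le N$. The marks depend only on the service times, and $U_k=Y_k$ at unmarked positions. Hence $\mathbf U$ is a marked sequence once we condition on the service times and on the $A_k$ at marked positions $k\ge1$. Its partial sums are

$$
H_k=X_k+Z_k=\max_{0\le j\le k}\{\Xi_j+(k-j)c-\tau_k\},
$$

so $W(c)=\max_kH_k$ by (1). The maximum over $j$ is attained at the last mark, $j=k-\ell_k$. When $c$ is replaced by $c'$, the term of (1) with this pair $(j,k)$ equals $H_k-\delta\ell_k$. Thus $W(c')\ge\max_k(H_k-\delta\ell_k)$, that is,

$$
W(c)-W(c')\le\Delta(\mathbf U). \tag{3}
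$$

Applying Lemma 1 conditionally and then averaging proves (2).

*Step 2. Steady state.* Let $N\to\infty$ in (2). On the right, each of the two means converges to its finite stationary value by monotone convergence. On the left, the integrand is nonnegative and converges almost surely, so Fatou's lemma gives (2) for $N=\infty$.

For every $N\le\infty$, (2) shows that $W_2(c)-W_2(c')$ is integrable with nonpositive mean. Adding $\mathbb E[W_2(c')]\in[0,\infty]$ gives the last assertion. ∎

**Remark 1 (Derivative form).** Let $(j^*,k^*)$ attain the maximum for $W(c)$ in (1), and let $m^*$ be the largest maximizer for $W_1(c)$. Cao, Hu, and Wang state their theorem as $\mathbb E[k^*-j^*]\le\mathbb E[m^*]$. This also follows from (2), for every $N\le\infty$. For small $\varepsilon>0$ we have $W(c+\varepsilon)-W(c)\ge\varepsilon(k^*-j^*)$, so

$$
\mathbb E[k^*-j^*]\le\mathbb E\Big[\frac{W_1(c+\varepsilon)-W_1(c)}{\varepsilon}\Big].
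$$

Near $c$, the function $W_1$ is almost surely a maximum of finitely many affine functions. The quotient therefore decreases to $m^*$ as $\varepsilon\downarrow0$, and dominated convergence applies.

**Remark 2 (Increasing convex order).** Step 1 works for any real sequence $(S_k)$ independent of the arrivals. For $x\ge0$, replacing $S_1$ by $S_1-x$ in (1) turns $W$ into $\max\{W_1,W-x\}$, and so turns $W_2$ into $(W_2-x)^+$. The same proof thus shows that $\mathbb E[(W_2(c)-x)^+]$ is nonincreasing in $c$. Equivalently, $\mathbb E[\phi(W_2(c))]$ is nonincreasing in $c$ for every nondecreasing convex $\phi$ on $[0,\infty)$.

## 4. A special case: $M/D/1\to M/1$

Let the $A_k$ and $S_k$ be exponential, let $N=\infty$, and take $c'<c$. We show that $\mathbb E[W_2(c)]<\mathbb E[W_2(c')]$. This is not needed for Theorem 1. For this case Cao, Hu, and Wang prove, by a separate argument, the sharper statement that the derivative is negative for $c>0$.

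Both means are finite, since Theorem 1 bounds them by the $M/M/1$ mean $\mathbb E[W_2(0)]$. Define $\Delta(\mathbf U)$ for the infinite sequence of Step 1 by taking both maxima over all $k\ge0$. Then (3) still holds, and so does the bound of Lemma 1, by Fatou's lemma. It suffices to show that (3) is strict with positive probability.

Consider the event

$$
\{c'<A_1<S_1<c\}\cap\{H_k\le0\text{ for all }k\ge2\}.
$$

It has positive probability, because $A_2$ is unbounded while $\sup_{k\ge2}(H_k+A_2)$ is finite and does not involve $A_2$. On this event position 1 is unmarked and $H_1-\delta\ell_1=c'-A_1<0$. Hence

$$
\max_{k\ge0}(H_k-\delta\ell_k)=0<S_1-A_1\le W(c'),
$$

and (3) is strict.

## 5. Conclusion

Niu's conjecture follows from one comparison between random walks, proved by merging adjacent increments one pair at a time. The argument works directly with two values of $c$, holds for a finite history as well as in steady state, and extends from the mean to every nondecreasing convex cost of the wait at station 2.
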